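\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{A sharp comparison principle for Hamilton-Jacobi equations
on a junction, without convexity or coercivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study first order Hamilton-Jacobi equations on a junction of
half-lines when the Hamiltonians $H_i$ are merely continuous. The
junction condition is given by any continuous monotone function, or by
Kirchhoff's law. The main result is a necessary and sufficient
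condition for the comparison principle. We also show that continuous
solutions are always unique, and that they exist for all uniformly
continuous initial data if and only if
$\liminf_{-\infty}H_i\le\limsup_{+\infty}H_j$ for all $i\neq j$. Under
structure conditions, these results extend to variable coefficients and
to junctions of any dimension. They are applied to flows on lines of
bounded capacity.
\end{abstract}

\section{Introduction}

The subject of this paper is the well-posedness of Hamilton-Jacobi (HJ)
equations on finitely many half-lines glued at their origin, each
carrying its own Hamiltonian. Imbert, Monneau and Zidani \cite{imz}
used optimal control to prove a comparison principle for a class of
convex and superlinear Hamiltonians. They left open the case of
Hamiltonians that are neither convex nor coercive. Convexity has since
been removed but, to our knowledge, the general results for several
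branches all retain a coercivity or controllability assumption. We
remove it. The comparison principle is then no longer always true, and
we determine exactly when it is.

The problem and the results come first. Earlier work is discussed in
Subsection~\ref{ss:comments}.

\subsection{Setting of the problem}

\paragraph{The junction.} The junction $J$ consists of $N\ge1$ copies
$J_1,\dots,J_N$ of $[0,+\infty)$ whose origins are identified. We write
$J_i^*=J_i\setminus\{0\}$, and $\partial_i$ is the derivative along
$J_i$, directed away from $0$.

\paragraph{HJ equation on the junction.} We consider
\begin{equation}\label{eq:model}
\left\{\begin{array}{ll}
u_t+H_i(\partial_iu)=0&\text{on }(0,T)\times J_i^*,\quad i=1,\dots,N,\\
u_t+F(\partial_1u,\dots,\partial_Nu)=0&\text{on }(0,T)\times\{0\},
\end{array}\right.
\end{equation}
with $u(0,\cdot)=u_0$. We also allow the second line to be replaced by
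the Kirchhoff condition
\begin{equation}\label{eq:K}
-(\partial_1u+\dots+\partial_Nu)=0 .
\end{equation}
Junction conditions are understood in the usual relaxed viscosity
sense. Sub-solutions of the Cauchy problem grow at most linearly from
above, and super-solutions from below (Definition~\ref{def}).

\paragraph{The Hamiltonians at infinity.} The relevant quantities are
$$
\ell_i=\liminf_{p\to-\infty}H_i(p),\qquad
r_i=\limsup_{p\to+\infty}H_i(p),
$$
which lie in $[-\infty,+\infty]$. We also set
$H_i^-(p)=\inf_{p'\le p}H_i(p')$, $H_i^+(p)=\sup_{p'\ge p}H_i(p')$ and
$$
F^-(p)=\max_iH_i^-(p_i),\qquad F^+(p)=\min_iH_i^+(p_i)\qquad(p\in\R^N).
$$
The junction condition of \cite{imz} is $F=F^-$. This function is
real-valued as soon as some $\ell_i>-\infty$.

\subsection{Main results}

Our only assumptions for \eqref{eq:model} are the following.

\paragraph{(A0)} The initial datum $u_0$ is uniformly continuous.

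\paragraph{(A1)} The functions $H_i$ and $F$ are real-valued and
continuous, and $F$ is non-increasing in each $p_i$.

\medskip

We extend $F$ by monotone limits to $[-\infty,+\infty)^N$ and to
$(-\infty,+\infty]^N$, and introduce three conditions.
\begin{itemize}
\item[\bf(C1)] $\ell_i\le r_j$ whenever $i\neq j$.
\item[\bf(C2)] If $p\in[-\infty,+\infty)^N$ and $p_i=-\infty$, then
$\max\big(F(p),\max_{j:\,p_j\in\R}H_j(p_j)\big)\ge\ell_i$.
\item[\bf(C3)] If $p\in(-\infty,+\infty]^N$ and $p_i=+\infty$, then
$\min\big(F(p),\min_{j:\,p_j\in\R}H_j(p_j)\big)\le r_i$.
\end{itemize}
For the Kirchhoff condition, (C2) and (C3) are regarded as satisfied.
We say that \emph{the comparison principle holds} if, for every $T>0$
and every $u_0$ satisfying (A0), each upper semi-continuous
sub-solution of the Cauchy problem lies below each lower
semi-continuous super-solution.

\begin{theorem}[Comparison principle]\label{th:comp}
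Assume (A1). The comparison principle holds if and only if (C1), (C2)
and (C3) hold.
\end{theorem}

For continuous solutions, uniqueness requires no condition, and
existence does not depend on the junction condition.

\begin{theorem}[Existence and uniqueness of continuous solutions]
\label{th:cont}
Assume (A1).
\begin{itemize}
\item[(i)] Under (A0), every continuous sub-solution of the Cauchy
problem lies below every continuous super-solution. In particular there
is at most one continuous solution.
\item[(ii)] A continuous solution exists for every $T>0$ and every
$u_0$ satisfying (A0) if and only if (C1) holds.
\end{itemize}
\end{theorem}

When (C1) fails, the problem of \cite{imz} still has a distinguished
solution.

\begin{theorem}[The minimal solution]\label{th:min}
Assume (A0)-(A1).
\begin{itemize}
\item[(i)] If $F=F^-$, the comparison principle holds if and only if
(C1) holds.
\item[(ii)] If $F=F^-$, or if (C3) holds, then the supremum of the
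continuous sub-solutions of the Cauchy problem is a (possibly
discontinuous) viscosity solution, and it is the smallest
super-solution.
\end{itemize}
\end{theorem}

We prove these theorems in a wider setting. Let $n\ge0$, let
$\xi=(t,z)\in[0,+\infty)\times\R^n$, and let $D$ be the gradient in
$z$. Consider
\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
u_t+H_i(\xi,x,Du,\partial_iu)=0&\text{on }(0,T)\times\R^n\times J_i^*,\\
u_t+F(\xi,Du,\partial_1u,\dots,\partial_Nu)=0&
\text{on }(0,T)\times\R^n\times\{0\},
\end{array}\right.
\end{equation}
where the second line may again be replaced by \eqref{eq:K}. The
variable for $Du$ is $q$. We write $[g]_c=\max(c-1,\min(g,c+1))$ for
the truncation of $g$ around the level $c\in\R$.

\paragraph{(A2)} On each set where $(q,p)$ is bounded, $F$ is bounded
and the $H_i$ are bounded and uniformly continuous.

\paragraph{(A3)} There are moduli of continuity $\omega$ and $\omega_R$
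($R>0$) such that, for $G\in\{H_1,\dots,H_N,F\}$, for all $c$ and all
values of the variables that are not displayed,
\begin{align}
|[G(\xi)]_c-[G(\zeta)]_c|&\le\omega\big(|\xi-\zeta|(1+|q|+|c|)\big),
\label{s1}\\
|[G(q)]_c-[G(q')]_c|&\le\omega_R(|q-q'|)
&&\text{if }|q|,|q'|,|c|\le R,\label{s2}\\
|[H_i(x)]_c-[H_i(y)]_c|&\le\omega_R\big(|x-y|(1+|p|)\big)
&&\text{if }|q|,|c|\le R.\label{s3}
\end{align}

For \eqref{eq:model}, (A2) follows from (A1), and (A3) is void.

\begin{theorem}[Variable coefficients and higher dimension]\label{th:gen}
Assume (A1)-(A3). Then Theorems~\ref{th:comp}--\ref{th:min} hold for
\eqref{eq:main}, with two conventions. Each of (C1)-(C3) is required of
$H_i(\xi,0,q,\cdot)$ and $F(\xi,q,\cdot)$ for every $(\xi,q)$. The words
``every $T>0$'' are read as ``every time interval $[t_0,T)$ with
$t_0\ge0$''.
\end{theorem}

\subsection{Comments}\label{ss:comments}

\paragraph{Coercive Hamiltonians.} After \cite{acct,imz}, Imbert and
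Monneau \cite{im1,im2} treated quasi-convex Hamiltonians and general
junction functions. Lions and Souganidis \cite{ls1,ls2} removed
convexity, for state constraints and for Kirchhoff-type conditions.
Their method was extended by Barles and Chasseigne \cite{bc}; see
Forcadel and Monneau \cite{fm} for general $F$. For coercive
Hamiltonians, $\ell_i=r_i=+\infty$. Then (C1) and (C3) are automatic,
and (C2) says that $F\to+\infty$ when one of its arguments tends to
$-\infty$. In particular Theorem~\ref{th:min}(i) contains the
comparison principle of \cite{imz}.

\paragraph{Non-coercive Hamiltonians.} For one branch, the theory of
Neumann conditions does not need coercivity; see for instance
\cite{barles}. The closest result is due to Guerand \cite{guerand}. She
proves comparison for $N=1$ if $F(-\infty)=+\infty$ and either
$F(+\infty)=-\infty$ or $H_1$ is coercive, and notes that her proof is
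too difficult to adapt to several branches. For $N=1$, our criterion
reads $F(-\infty)\ge\ell_1$ and $F(+\infty)\le r_1$. The obstruction
(C1) appears only for $N\ge2$. It is also invisible for a single
equation on $\R$, where $H_2(p)=H_1(-p)$ makes it automatic.

\paragraph{Variable coefficients.} For $n=0$ and time-independent data,
(A3) follows from the classical condition
$|H_i(x,p)-H_i(y,p)|\le\omega(|x-y|(1+|p|))$. Condition \eqref{s1} is
modelled on that of Forcadel, Imbert and Monneau \cite{fim1,fim2}. They
treat one branch with $H$ coercive in $p$, under somewhat weaker
assumptions on $F$ and on the dependence on $x$. By the intermediate
value theorem on the segment $[\xi,\zeta]$, \eqref{s1} follows (with
another modulus) from
$|G(\xi)-G(\zeta)|\le\omega(|\xi-\zeta|(1+|q|+|G(\xi)|))$. For example,
(A3) allows $a_i(\xi)|(q,p)|$ and $a_i(\xi)h_i(p)+|q|$, where $h_i$ is
any continuous function and $a_i$ is Lipschitz and lies between two
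positive constants.

\paragraph{The method.} Several ingredients are borrowed. Critical
slopes come from \cite{im1}, and Theorem~\ref{th:slopes}(i) below is a
version of lemmas in \cite{im1,ls2,fim2}. The choice of test slopes by
the intermediate value theorem is due to Lions and Souganidis
\cite{ls2}. The singular penalization in Theorem~\ref{th:slopes}(iii)
is the one used in \cite{imz}, and the replacement of $F$ by
$\max(F,F^-)$ appears in \cite{fim2,fm}.

The proofs in \cite{ls2,fim1,fim2} blow up a sub-solution which is
Lipschitz, after regularization, thanks to coercivity. No such bound is
available here. We maximize over the tangential variables instead. The
critical slopes may then be infinite, and (C1)-(C3) come from the
analysis of these cases.

\paragraph{Generalization and open problems.} One would like
Theorem~\ref{th:gen} to hold with the classical structure condition in
place of \eqref{s1}, and for arbitrary continuous $H_i(q,p)$. Both
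statements are false (Subsections~\ref{ss:time} and \ref{ss:q}). We do
not know whether \eqref{s1} can be dropped for coercive Hamiltonians
when $n=0$. We do not treat Hamiltonians depending on $u$, nor the
vanishing viscosity limit when (C1) fails.

\subsection*{Organization of the article}

Section~\ref{sec:ex} contains an application and three examples.
Viscosity solutions are defined in Section~\ref{sec:visc}.
Section~\ref{sec:slopes} states the inequalities satisfied by critical
slopes, from which the main results are derived in
Section~\ref{sec:proofs}. These inequalities are proved in
Section~\ref{sec:study}. Barriers and Perron's method are in the
appendix.

\subsection*{Notation}

The geodesic distance on $J$ is $d$, and $|x|=d(x,0)$. Within one branch
we identify $x$ with $|x|$. We set
$\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$. Vectors are compared
componentwise. To \emph{freeze the data at $(\xi,q)$} is to write
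$H_i(p)$ for $H_i(\xi,0,q,p)$ and $F(p)$ for $F(\xi,q,p)$, and to define
$\ell_i,r_i,H_i^\pm,F^\pm$ from these functions.

\section{Application and examples}\label{sec:ex}

\subsection{Lines of bounded capacity}

In the traffic model of \cite{imz}, take one incoming line $J_1$, whose
flow is shared among $J_2,\dots,J_N$ in proportions $\gamma_j>0$. If
$f_j$ is the flux function of line $j$, the Hamiltonians are
$H_1(p)=-f_1(p)$ and $H_j(p)=-f_j(-\gamma_jp)/\gamma_j$. Consider the
fluxes $f_j(\rho)=\min(V_j\rho,\kappa_j)$ of supply chain models
\cite{adr}, with speed $V_j>0$ and capacity $\kappa_j>0$. No Hamiltonian
is coercive, since
$$
\ell_1=+\infty,\quad r_1=-\kappa_1,\qquad
\ell_j=-\kappa_j/\gamma_j,\quad r_j=+\infty\quad(j\ge2).
$$
By Theorem~\ref{th:min}, comparison holds for $F=F^-$ if and only if
$\gamma_j\kappa_1\le\kappa_j$ for all $j\ge2$. In words, each outgoing
line must be able to absorb its share of the largest incoming flow.
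Otherwise some initial data have no continuous solution. As $u$ is a
primitive of the density, a jump of $u$ at the junction represents a
queue.

\subsection{Non-uniqueness when (C1) fails}

Let $N=3$, $H_1=H_2=-p$ and $H_3=p$. For $\theta\in[0,1]$, let $u$ equal
$|x|+t$ on $J_1$, $0$ on $J_2^*$ and $\theta\max(t-|x|,0)$ on $J_3^*$.
The equations hold in the open branches. At the junction, a test
function above $u^*$ has $\phi_t=1\le\partial_1\phi$, and one below
$u_*$ has $\phi_t=0\ge\partial_2\phi$. Hence $u$ is a viscosity solution
for every junction condition. These solutions share their initial
datum and differ on an open set.

\subsection{Smooth dependence on time is not enough}\label{ss:time}

Let $N=2$ and $F=-p_1-p_2$, and identify $J$ with $\R$. Put
$t_k=1-1/(k+1)$ for $k\ge0$. Let $\sigma_k$ be a rescaled copy of a
fixed smooth bump, positive on $(t_k,t_{k+1})$, zero elsewhere, and of
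integral one. Consider $u_t+b(t,x)u_x=0$, where $b=0$ for $t\ge1$ and,
on $[t_k,t_{k+1}]$,
$$
b(t,x)=-3(-2)^{-k}\sigma_k(t)\times
\begin{cases}1&\text{if }(-1)^kx>0,\\1/2&\text{if }(-1)^kx<0.\end{cases}
$$
On each half-line $b$ is a $C^\infty$ function of $t$ alone, because
each derivative of $\sigma_k$ grows polynomially in $k$. So
$|H_i(t,p)-H_i(s,p)|\le C|t-s||p|$. The two values of $b(t,\cdot)$ have
the same sign or both vanish, and (C1)-(C3) hold at each time.

For $y\in\{1,2\}$, the characteristic leaving $(-2)^{-k}y$ at time $t_k$
crosses $0$ once and reaches $(-2)^{-k-1}(3-y)$ at time $t_{k+1}$. Thus
the characteristics issued from $1$ and $2$ both tend to $(t,x)=(1,0)$.
A continuous solution is constant along characteristics in each open
half-line, hence along these two curves. So there is none for
$u_0(x)=x$ and $T=2$. Comparison fails too, since otherwise
Proposition~\ref{prop:perron} would give a continuous solution.

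\subsection{Continuity in the tangential gradient is not enough}
\label{ss:q}

Let $n=1$, $N=2$, $T=2$, $F=-p_1-p_2$ and
$$
H_1=|p|,\qquad
H_2=|p|\min\big(1,\operatorname{dist}(qp,[\tfrac12,\tfrac32])\big).
$$
Both Hamiltonians are coercive in $p$ for each $q$, so (C1)-(C3) hold.
Among (A1)-(A3), only \eqref{s2} fails.

Let $w=5|z|-|x|-t$ on $J_1$ and $w=5|z|+|x|-t$ on $J_2$. This is a
sub-solution. Let $u_0$ be $w(0,\cdot)$ on $J_1$ and
$w(0,\cdot)+3\sqrt{|x|}$ on $J_2$. The function $v$ equal to $w$ on
$J_1$ and to $u_0$ on $J_2^*$ is a super-solution, because $H_2\ge0$ and
test functions at the junction have $\phi_t=-1\ge\partial_1\phi$.

Now let $u=\max(w,(2+z)\sqrt{|x|})$ if $|z|\le1$ and $x\in J_2$, and
$u=w$ elsewhere. The function $(2+z)\sqrt{|x|}$ has $qp=1+z/2$, so it
solves the equation in $J_2^*$ for $|z|\le 1$. It is smaller than $w$
for $|z|=1$, and it has no test function from above at $x=0$. Hence $u$
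is a sub-solution with $u(0,\cdot)\le u_0$. Yet
$u(t,0,0)=0>-t=v(t,0,0)$.

\section{Viscosity solutions}\label{sec:visc}

From now on we work with \eqref{eq:main} under (A0)-(A3), and we take
$0$ as initial time. A test function is a continuous function on
$(0,T)\times\R^n\times J$ whose restriction to each
$(0,T)\times\R^n\times J_i$ is $C^1$. For such a $\phi$, let
$\cH_i[\phi]=\phi_t+H_i(\xi,x,D\phi,\partial_i\phi)$, and let
$\cF[\phi]$ be the left-hand side of the junction condition.

\begin{definition}[Viscosity solutions]\label{def}
An upper semi-continuous $u\colon[0,T)\times\R^n\times J\to\R$ is a
\emph{sub-solution} if, for each test function $\phi$, at each local
maximum of $u-\phi$ with $t>0$,
$$
\cH_i[\phi]\le0\quad\text{if }x\in J_i^*,\qquad
\min\big(\cF[\phi],\min_i\cH_i[\phi]\big)\le0\quad\text{if }x=0 .
$$
A lower semi-continuous $v$ is a \emph{super-solution} if, at each local
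minimum of $v-\phi$ with $t>0$,
$$
\cH_i[\phi]\ge0\quad\text{if }x\in J_i^*,\qquad
\max\big(\cF[\phi],\max_i\cH_i[\phi]\big)\ge0\quad\text{if }x=0 .
$$
For the Cauchy problem we also require $u(0,\cdot)\le u_0$ and
$u\le C(1+|z|+|x|)$ for some $C$, respectively $v(0,\cdot)\ge u_0$ and
$v\ge-C(1+|z|+|x|)$. A locally bounded $u$ is a \emph{solution} if its
upper semi-continuous envelope $u^*$ is a sub-solution and its lower
one $u_*$ is a super-solution.
\end{definition}

\begin{remark}\label{rem:classical}
A test function with $\cH_i[\phi]\le0$ in the open branches and
$\cF[\phi]\le0$ at the junction is a sub-solution. Indeed, a function
touching it from above at $x=0$ has the same derivatives in $\xi$ and
larger slopes, and $\cF$ is non-increasing in the slopes.
\end{remark}

\begin{remark}[Symmetry]\label{rem:sym}
Replace $u$ by $-u$, and $G(q,p)$ by $-G(-q,-p)$ for $G=H_i,F$. This
preserves (A0)-(A3) and (C1). It exchanges sub- and super-solutions, and
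it exchanges (C2) and (C3).
\end{remark}

The next lemma allows us to enforce (C2) and (C3) by changing $F$.

\begin{lemma}[Truncation of the junction function]\label{lem:trunc}
Assume (C1). Then $F^-\le F^+$, and every junction function between
$F^-$ and $F^+$ satisfies (C2) and (C3). The function
$\tilde F=\max(F^-,\min(F,F^+))$ is one of them, and it satisfies
(A1)-(A3). Sub-solutions (resp.\ super-solutions) for $\tilde F$ are
sub-solutions (resp.\ super-solutions) for $F$.
\end{lemma}

\begin{proof}
We have $H_i^-\le H_i\le H_i^+$, and
$H_i^-(p_i)\le\ell_i\le r_j\le H_j^+(p_j)$ for $i\ne j$. Hence
$F^-\le F^+$. The second claim follows from $H_i^-(-\infty)=\ell_i$ and
$H_i^+(+\infty)=r_i$. Next,
$$
\min\big(F,\min_iH_i\big)\le\min(F,F^+)\le\tilde F
\le\max(F,F^-)\le\max\big(F,\max_iH_i\big).
$$
This gives the last claim, and the bound in (A2). Truncation commutes
with suprema and infima, so $\tilde F$ satisfies \eqref{s1} and
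\eqref{s2}. For fixed $(\xi,q)$, each $H_i^\pm$ is either identically
infinite, or continuous and non-increasing. So $\tilde F$ is continuous
and non-increasing in $p$. Together with \eqref{s1} and \eqref{s2}, this
shows that each $[\tilde F]_c$ is jointly continuous, and therefore so
is $\tilde F$.
\end{proof}

\section{The critical slopes}\label{sec:slopes}

Let $u$ be a sub-solution, and let $B\subset(0,T)\times\R^n$ be a closed
ball centered at $\bar\xi$. Let $\varphi\in C^1(B)$ be such that
$u(\cdot,0)-\varphi$ vanishes at $\bar\xi$ and is negative elsewhere in
$B$. We eliminate the tangential variables by setting
$$
U(x)=\max_{\xi\in B}\{u(\xi,x)-\varphi(\xi)\}.
$$
The function $U$ is upper semi-continuous on $J$, and $U(0)=0$. Its
\emph{critical slopes} are
$$
a_i=\limsup_{J_i^*\ni x\to0}\frac{U(x)}{|x|},\qquad
a_i'=\liminf_{J_i^*\ni x\to0}\frac{U(x)}{|x|},
$$
and they may be infinite.

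\begin{theorem}[Inequalities for the critical slopes]\label{th:slopes}
Freeze the data at $(\bar\xi,D\varphi(\bar\xi))$, and let
$\lambda\ge-\varphi_t(\bar\xi)$.
\begin{itemize}
\item[(i)] If $a_i'<p<a_i$, or if $p=a_i\in\R$, then $H_i(p)\le\lambda$.
\item[(ii)] If $a_i=+\infty$, then $r_i\le\lambda$.
\item[(iii)] If $u$ is continuous, then $H_i^-(p)\le\lambda$ for all real
$p>a_i$. In particular, $a_i=-\infty$ then implies $\ell_i\le\lambda$.
\item[(iv)] Let $p\in\R^N$ satisfy $p_i>a_i$ and $H_i(p_i)>\lambda$ for
all $i$. Then $F(p)\le\lambda$; in the Kirchhoff case, $\sum_ip_i\ge0$.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{sec:study}. By Remark~\ref{rem:sym}
there is a counterpart for a super-solution $v$, when $v(\cdot,0)-\psi$
vanishes at the center $\bar\zeta$ of a ball $B'$ and is positive
elsewhere in $B'$. Let $V(x)=\min_{B'}\{v(\cdot,x)-\psi\}$, and let
$b_i$ be the lower limit and $b_i'$ the upper limit of $V(x)/|x|$ along
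$J_i^*$. Freeze the data at $(\bar\zeta,D\psi(\bar\zeta))$ and let
$\mu\le-\psi_t(\bar\zeta)$. Then:
\begin{itemize}
\item[(i')] if $b_i<p<b_i'$, or if $p=b_i\in\R$, then $H_i(p)\ge\mu$;
\item[(ii')] if $b_i=-\infty$, then $\ell_i\ge\mu$;
\item[(iii')] if $v$ is continuous and $b_i=+\infty$, then $r_i\ge\mu$;
\item[(iv')] if $p_i<b_i$ and $H_i(p_i)<\mu$ for all $i$, then
$F(p)\ge\mu$; in the Kirchhoff case, $\sum_ip_i\le0$.
\end{itemize}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{What a failure of comparison implies}

\begin{proposition}[Three kinds of branches]\label{prop:three}
Let $u$ and $v$ be a sub- and a super-solution of the Cauchy problem,
with $u>v$ at some point. Then there are a point at which to freeze the
data, numbers $\lambda<\mu$, a partition
$\{1,\dots,N\}=I_0\cup I_u\cup I_v$ and non-empty open intervals $P_i$
$(i\in I_0)$ with the following properties.
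\begin{itemize}
\item[(a)] We have $\lambda<H_i<\mu$ on $P_i$ for $i\in I_0$,
$\ell_i\ge\mu$ for $i\in I_u$, and $r_i\le\lambda$ for $i\in I_v$.
\item[(b)] Suppose $I_v=\emptyset$. If $p_i\in P_i$ for $i\in I_0$ and
$-p_i$ is large enough for $i\in I_u$, then $F(p)\le\lambda$; in the
Kirchhoff case, $\sum_ip_i\ge0$.
\item[(c)] Suppose $I_u=\emptyset$. If $p_i\in P_i$ for $i\in I_0$ and
$p_i$ is large enough for $i\in I_v$, then $F(p)\ge\mu$; in the
Kirchhoff case, $\sum_ip_i\le0$.
\item[(d)] If $u$ is continuous then $I_u=\emptyset$. If $v$ is
continuous then $I_v=\emptyset$.
\item[(e)] The sets $I_u$ and $I_v$ are not both empty.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1: doubling of variables.} Fix $\eta\in(0,T^2/2]$ such that
$u-v-2\eta/(T-t)$ takes a value $2m>0$, and put $\theta=\eta/T^2$. With
$\xi=(t,z)$, $\zeta=(s,z')$ and small $\eps,\alpha,\delta,\beta>0$, let
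\begin{align*}
\Theta(\xi,\zeta)&=\frac{|\xi-\zeta|^2}{2\eps}+\alpha\langle z\rangle
+\frac{\eta}{T-t}+\frac{\eta}{T-s},\\
\Phi&=u(\xi,x)-v(\zeta,y)-\Theta(\xi,\zeta)
-\frac{d(x,y)^2}{2\delta}-\beta\langle x\rangle .
\end{align*}
By Lemma~\ref{lem:barrier},
$$
u(\xi,x)-v(\zeta,y)\le f(t)+f(s)+\omega_0(|\xi-\zeta|+d(x,y)),
$$
where $\omega_0$ is a modulus of continuity of $u_0$ with at most linear
growth. Hence $\Phi$ attains its maximum
$M(\eps,\alpha,\delta,\beta)\in[m,C]$, and at a maximum point each
penalization term is at most $C$. Here $C$ does not depend on the four
parameters. For small $\eps$ and $\delta$ we get $f(t)+f(s)\ge m/2$.
Since $|t-s|$ is small, $t$ and $s$ stay in a fixed compact subset of
$(0,T)$.

At a maximum point,
$$
\frac{|\xi-\zeta|^2}{4\eps}\le
M(2\eps,\alpha,\delta,\beta)-M(\eps,\alpha,\delta,\beta),\qquad
\frac{d(x,y)^2}{4\delta}\le
M(\eps,\alpha,2\delta,\beta)-M(\eps,\alpha,\delta,\beta).
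$$
Since $M$ is bounded and monotone in each parameter, its iterated limits
exist. Therefore
\begin{equation}\label{eq:small}
\lim_{\eps\to0}\limsup_{\alpha\to0}\limsup_{\delta\to0}
\limsup_{\beta\to0}\frac{|\xi-\zeta|^2}{\eps}=0,\qquad
\lim_{\delta\to0}\limsup_{\beta\to0}\frac{d(x,y)^2}{\delta}=0 .
\end{equation}
Set $c=(s-t)/\eps$, $q=(z-z')/\eps$ and $q'=q+\alpha z/\langle z\rangle$.
These quantities are bounded for fixed $\eps$, and
\begin{equation}\label{eq:der}
-\Theta_t\le c-\theta,\qquad D_z\Theta=q',\qquad
\Theta_s\ge c+\theta,\qquad -D_{z'}\Theta=q .
\end{equation}
We have $|\xi-\zeta|(|q|+|c|)\le2|\xi-\zeta|^2/\eps$ and
$|q-q'|\le\alpha$. By \eqref{s1}, \eqref{s2} and \eqref{eq:small}, we can
thus fix $\eps$, and then $\alpha$, so that for all small $\delta$ and
then all small $\beta$,
\begin{equation}\label{eq:transfer}
\big|[G(\xi,q')]_c-[G(\zeta,q)]_c\big|\le\theta/4
\qquad\text{for }G=H_1,\dots,H_N,F .
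\end{equation}
This holds for all values of the remaining variables, in particular for
all $p$.

\medskip\noindent
\textbf{Step 2: the maximum goes to the junction.} Suppose that $x$ and
$y$ lie in the same $J_i^*$, and let $p=(x-y)/\delta$. By
\eqref{eq:der}, the viscosity inequalities give
$$
H_i\big(\xi,x,q',p+\beta x/\langle x\rangle\big)\le c-\theta,\qquad
H_i(\zeta,y,q,p)\ge c+\theta .
$$
We pass from the first left-hand side to the second in three moves.
Removing the term in $\beta$ changes $[H_i]_c$ by at most $\theta/4$ for
$\beta$ small, by (A2), since $p$ is bounded for fixed $\delta$.
Replacing $(\xi,q')$ by $(\zeta,q)$ costs at most $\theta/4$ by
\eqref{eq:transfer}. So does replacing $x$ by $y$, by \eqref{s3} and
\eqref{eq:small}, if $\delta$ and then $\beta$ are small. The total is
less than $2\theta$, a contradiction.

For such parameters we therefore have
$|x|+|y|=d(x,y)\le\sqrt{2C\delta}$. The points $\xi,\zeta$ stay in a
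compact set because $\alpha$ is fixed. Along a suitable sequence
$(\delta,\beta)\to(0,0)$, they converge to some $\bar\xi,\bar\zeta$, and
$x,y\to0$. By semi-continuity, for all $\xi,\zeta$ and all $x\in J$,
\begin{equation}\label{eq:max}
u(\xi,x)-v(\zeta,x)-\Theta(\xi,\zeta)\le
u(\bar\xi,0)-v(\bar\zeta,0)-\Theta(\bar\xi,\bar\zeta).
\end{equation}
From now on $c,q,q'$ are evaluated at $(\bar\xi,\bar\zeta)$, where
\eqref{eq:der} and \eqref{eq:transfer} still hold.

\medskip\noindent
\textbf{Step 3: separation of $\xi$ and $\zeta$.} The function $\Theta$
is smooth near $(\bar\xi,\bar\zeta)$. For $K$ large, let
\begin{align*}
\varphi(\xi)&=u(\bar\xi,0)
+\nabla_\xi\Theta(\bar\xi,\bar\zeta)\cdot(\xi-\bar\xi)
+K|\xi-\bar\xi|^2,\\
\psi(\zeta)&=v(\bar\zeta,0)
-\nabla_\zeta\Theta(\bar\xi,\bar\zeta)\cdot(\zeta-\bar\zeta)
-K|\zeta-\bar\zeta|^2 .
\end{align*}
Taylor's formula and \eqref{eq:max} give, for $\xi$ and $\zeta$ in small
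balls around $\bar\xi$ and $\bar\zeta$,
$$
u(\xi,x)-\varphi(\xi)+|\xi-\bar\xi|^2\le
v(\zeta,x)-\psi(\zeta)-|\zeta-\bar\zeta|^2 .
$$
Taking $x=0$, and $\zeta=\bar\zeta$ or $\xi=\bar\xi$, we see that
Section~\ref{sec:slopes} applies to $(u,\varphi)$ and to $(v,\psi)$.
Moreover $U\le V$, so that
\begin{equation}\label{eq:order}
a_i'\le b_i,\qquad a_i\le b_i' .
\end{equation}
Freeze the data at $(\bar\zeta,q)$, and put $\lambda=c-\theta/2$ and
$\mu=c+\theta$. By \eqref{eq:der}, statements (i')-(iv') hold.
Statements (i)-(iv) hold at the level $c-\theta$ for the data frozen at
$(\bar\xi,q')$. Since \eqref{eq:transfer} is uniform in $p$, they also
hold at the level $\lambda$ for the data frozen at $(\bar\zeta,q)$.

\medskip\noindent
\textbf{Step 4: sorting the branches.} Fix $i$. If $b_i<a_i$, then by
\eqref{eq:order}, (i) and (i'), any $p\in(b_i,a_i)$ satisfies
$\mu\le H_i(p)\le\lambda$. This is impossible, and so is $a_i=b_i\in\R$
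for the same reason. We put $i$ in $I_u$ if $a_i=b_i=-\infty$, and in
$I_v$ if $a_i=b_i=+\infty$. Then (a) holds by (ii') or (ii).

There remains the case $a_i<b_i$. By the intermediate value theorem,
exactly one of the following occurs.
\begin{itemize}
\item $\lambda<H_i<\mu$ on some non-empty open interval
$P_i\subset(a_i,b_i)$. We put $i$ in $I_0$.
\item $H_i\ge\mu$ on $(a_i,b_i)$. Then (i) forces $a_i=-\infty$, whence
$\ell_i\ge\mu$. We put $i$ in $I_u$.
\item $H_i\le\lambda$ on $(a_i,b_i)$. Then (i') forces $b_i=+\infty$,
whence $r_i\le\lambda$. We put $i$ in $I_v$.
\end{itemize}
This proves (a). For $i\in I_u$ we have $a_i=-\infty$, and $H_i>\lambda$
near $-\infty$. So (b) follows from (iv), and the first half of (d) from
(iii). In the same way, (iv') and (iii') give (c) and the second half of
(d).

Finally, suppose $I_u=I_v=\emptyset$. Then (b) and (c) give
$\mu\le F\le\lambda$ on $\prod_iP_i$, or, in the Kirchhoff case,
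$\sum_ip_i=0$ on this non-empty open set. Both are absurd, which proves
(e).
\end{proof}

\subsection{Necessity of the conditions}

\begin{proposition}[Counterexamples]\label{prop:nec}
Suppose that one of (C1)-(C3) fails at $(\xi_0,q_0)$, with
$\xi_0=(t_0,z_0)$. Then comparison fails on a short interval $[t_0,T)$,
for an initial datum which is affine on each branch. If (C1) fails, this
datum can be chosen so that there is no continuous solution.
\end{proposition}

\begin{proof}
Translate so that $\xi_0=0$, and freeze the data at $(0,q_0)$. By
Remark~\ref{rem:sym} we may assume that (C1) or (C2) fails.

\medskip\noindent
\textbf{Step 1: choice of slopes.} There are an index $i$, a vector
$\pi\in[-\infty,+\infty)^N$ with $\pi_i=-\infty$, and real numbers
$\lambda'<\lambda<\mu<\mu'<\ell_i$ such that, with
$S=\{j:\pi_j\in\R\}$,
\begin{equation}\label{eq:pi}
H_j(\pi_j)\le\lambda'\ \text{ for }j\in S,\qquad
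\min\big(F(p),\min_jH_j(p_j)\big)\le\lambda'\ \text{ for all real }
p\ge\pi .
\end{equation}
Indeed, if $\ell_i>r_j$ with $j\ne i$, we take $\lambda'>r_j$, $S=\{j\}$
and $\pi_j$ so large that $H_j\le\lambda'$ on $[\pi_j-1,+\infty)$. Then
$F$ plays no role in \eqref{eq:pi}, so the Kirchhoff case is covered.
Otherwise we take for $\pi$ a vector violating (C2). In both cases we
choose $K$ such that $H_i\ge\mu'$ on $(-\infty,1-K]$.

Let $e_j=\pi_j$ for $j\in S$ and $e_j=-K$ otherwise. Set
$u_0=q_0\cdot z+e_j|x|$ on $J_j$, and $\rho=|z|^2+|x|^2$.

\medskip\noindent
\textbf{Step 2: failure of comparison.} Define
$$
u_1=\begin{cases}u_0-\lambda t-\rho&
\text{if }x\in\{0\}\cup\bigcup_{j\in S}J_j,\\
-\infty&\text{otherwise,}\end{cases}\qquad
v_1=\begin{cases}u_0-\mu t+\rho&\text{if }x\in J_i,\\
+\infty&\text{otherwise.}\end{cases}
$$
By \eqref{s1} and \eqref{s2}, the inequalities of Step~1 remain true for
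$(\xi,q)$ near $(0,q_0)$, with $\lambda,\mu$ in place of $\lambda',\mu'$.
Hence there is $\sigma>0$ such that, at the points of
$\{0<t\le\sigma,\ \rho\le\sigma\}$ where they are finite, $u_1$
satisfies the sub-solution inequality and $v_1$ the super-solution
inequality. In the open branches this follows from the continuity of the
Hamiltonians. At the junction, a test function above $u_1$ has
$\phi_t=-\lambda$, $D\phi=q_0-2z$ and slopes $p\ge\pi$. A test function
below $v_1$ has $\phi_t=-\mu$, $D\phi=q_0+2z$ and $\partial_i\phi\le-K$.

For $C$ large, $u_0-Ct$ is a sub-solution and $u_0+Ct$ is a
super-solution. This follows from (A2) and Remark~\ref{rem:classical};
in the Kirchhoff case, use instead that the slopes $p\ge e$ with
$\sum_jp_j<0$ form a bounded set, as do the slopes $p\le e$ with
$\sum_jp_j>0$. Let
$$
u=\max(u_1,u_0-Ct),\qquad v=\min(v_1,u_0+Ct).
$$
These functions are respectively upper and lower semi-continuous, and
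equal $u_0$ at $t=0$. Where $u=u_1$ or $v=v_1$, we have
$\rho\le(C+|\lambda|+|\mu|)t$. So for small $T$ they are a sub- and a
super-solution of the Cauchy problem. But
$u(t,0,0)\ge-\lambda t>-\mu t\ge v(t,0,0)$.

\medskip\noindent
\textbf{Step 3: non-existence.} Suppose that $\ell_i>r_j$ and that $w$ is
a continuous solution with datum $u_0$. For small $\tau\le\sigma$, we
have $w<v_1$ on $\{t\le\tau,\ \rho=\sigma,\ x\in J_i\}$. We claim that
$w\le v_1$ on $E=\{t<\tau,\ \rho\le\sigma,\ x\in J_i\}$.

If not, for small $\eta>0$ the function $w-v_1-\eta/(\tau-t)$ has a
positive maximum over $E$, at a point $(\bar\xi,\bar x)$ where $t>0$ and
$\rho<\sigma$. If $\bar x\ne0$ we get $\cH_i[v_1]<0$ there,
contradicting Step~2. If $\bar x=0$, we apply
Theorem~\ref{th:slopes}(iii) to $w$ with
$$
\varphi=v_1(\cdot,0)+\frac{\eta}{\tau-t}+|\xi-\bar\xi|^2+\text{constant}.
$$
Here $U(x)\le-K|x|+|x|^2$ on $J_i$ near $0$, so $a_i\le-K$. We obtain
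$H_i^-(1-K)<\mu$ for the data frozen at $(\bar\xi,q_0+2\bar z)$. This
contradicts the choice of $K$ and $\sigma$.

Thus $w(t,0,0)\le-\mu t$ for small $t$. The symmetric argument, with
$u_1$ on $J_j$, gives $w(t,0,0)\ge-\lambda t$. This is absurd.
\end{proof}

\subsection{Proof of the main results}

All the arguments apply to \eqref{eq:main}, so they also prove
Theorem~\ref{th:gen}.

\begin{proof}[Proof of Theorem~\ref{th:comp}]
Necessity is Proposition~\ref{prop:nec}. Conversely, suppose that
comparison fails, and apply Proposition~\ref{prop:three}. By (e) there
are three cases.

If there are $i\in I_u$ and $j\in I_v$, then
$\ell_i\ge\mu>\lambda\ge r_j$, and (C1) fails.

Suppose that $I_u\ne\emptyset=I_v$. In (b), fix $p_j\in P_j$ for
$j\in I_0$ and let $p_i\to-\infty$ for all $i\in I_u$. In the Kirchhoff
case this is a contradiction. Otherwise the limit vector satisfies
$F(p)\le\lambda$ and $H_j(p_j)<\mu$ for $j\in I_0$, while $\ell_i\ge\mu$
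for $i\in I_u$. So (C2) fails.

If $I_v\ne\emptyset=I_u$, we use (c) in the same way. The Kirchhoff case
is impossible, and otherwise (C3) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cont}]
Part (i) follows from Proposition~\ref{prop:three}(d) and (e). In (ii),
necessity is Proposition~\ref{prop:nec}. Assume (C1). By
Lemma~\ref{lem:trunc} we may replace $F$ by $\tilde F$; in the Kirchhoff
case nothing needs to be changed. The comparison principle then holds.
The function $W$ of Proposition~\ref{prop:perron} therefore satisfies
$W^*\le W$, so it is a continuous solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:min}]
Part (i) follows from Theorem~\ref{th:comp} and Lemma~\ref{lem:trunc}.
For (ii), by Proposition~\ref{prop:perron} it is enough to show that a
continuous sub-solution lies below any super-solution. If this fails,
Proposition~\ref{prop:three} gives $I_v\ne\emptyset=I_u$. As above, this
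is incompatible with (C3). It is also incompatible with $F=F^-$. Indeed,
the vector $p$ in (c) can be chosen with $H_i(p_i)<\mu$ for all $i$, and
then $F^-(p)<\mu$.
\end{proof}

\section{A complete study of the critical slopes}\label{sec:study}

We keep the notation of Section~\ref{sec:slopes}. It is enough to treat
$\lambda=-\varphi_t(\bar\xi)$. The following lemma says that $U$ behaves
near $0$ like a sub-solution of $H_i(U')\le\lambda$, even for large
slopes.

\begin{lemma}\label{lem:seq}
Let $x_k\in J_i^*$ be a local maximum point of $U-\chi_k$, where $\chi_k$
is $C^1$ near $x_k$, and let $p_k=\chi_k'(x_k)$. If $x_k\to0$,
$U(x_k)\to0$ and $p_kx_k\to0$, then $\limsup_kH_i(p_k)\le\lambda$.
\end{lemma}

\begin{proof}
Let $\xi_k\in B$ realize $U(x_k)$. By upper semi-continuity, any limit
point $\xi$ of $(\xi_k)$ satisfies $u(\xi,0)-\varphi(\xi)\ge0$. Hence
$\xi_k\to\bar\xi$. For large $k$, the function $u-\varphi-\chi_k$ thus
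has a local maximum at $(\xi_k,x_k)$, and
$$
H_i(\xi_k,x_k,D\varphi(\xi_k),p_k)\le-\varphi_t(\xi_k)=\lambda+o(1).
$$
Since $x_k(1+|p_k|)\to0$, assumption (A3) with $c=\lambda$ gives
$[H_i(p_k)]_\lambda\le\lambda+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:slopes}]
In Steps 1--4 we work on $J_i=[0,+\infty)$. Recall that
$\limsup_{x\to0}U(x)\le0$.

\medskip\noindent
\textbf{Step 1: (i) for $a_i'<p<a_i$.} Choose $y_k\downarrow0$ with
$U(y_k)<py_k$. As $p<a_i$, the maximum of $U(x)-px$ over $[0,y_k]$ is
positive, so it is attained at an interior point $x_k$. From
$U(x_k)>px_k$ we get $U(x_k)\to0$. Lemma~\ref{lem:seq} applies with
$p_k=p$.

\medskip\noindent
\textbf{Step 2: (i) for $p=a_i\in\R$.} Let $\kappa>0$. We have
$U(x)\le(p+\kappa)x$ near $0$, and $U(y_k)\ge(p-\kappa)y_k$ along some
sequence $y_k\downarrow0$. Let $x_k$ maximize $U-\chi_k$ over $[0,2y_k]$,
where
$$
\chi_k(x)=(p+\kappa)x+8\kappa(x-y_k)^2/y_k .
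$$
For large $k$,
$$
-2\kappa y_k\le(U-\chi_k)(x_k)\le-8\kappa(x_k-y_k)^2/y_k .
$$
Hence $|x_k-y_k|\le y_k/2$, $U(x_k)\to0$ and $|p_k-p|\le9\kappa$. By
Lemma~\ref{lem:seq}, the minimum of $H_i$ over $[p-9\kappa,p+9\kappa]$
is at most $\lambda$. We let $\kappa\to0$.

\medskip\noindent
\textbf{Step 3: (ii).} Let $p_k\to+\infty$ be any sequence of positive
numbers, and let $x_k$ maximize $U(x)-p_kx$ over $[0,1]$. The maximum is
positive because $a_i=+\infty$. So
$$
0<p_kx_k<U(x_k)\le\max_{[0,1]}U .
$$
This gives first $x_k\to0$, then $U(x_k)\to0$ and $p_kx_k\to0$. By
Lemma~\ref{lem:seq}, $\limsup_kH_i(p_k)\le\lambda$. Hence
$r_i\le\lambda$.

\medskip\noindent
\textbf{Step 4: (iii).} Let $p>a_i$, and choose $y>0$ such that
$U(x)<px$ on $(0,y]$. Since $u$ is continuous,
$U(x)\ge u(\bar\xi,x)-\varphi(\bar\xi)\to0$ as $x\to0$. So the supremum
of $U(x)-px$ over $(0,y]$ is $0$. Let $x_k$ maximize $U(x)-px-1/(kx)$
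over $(0,y]$. The maximum tends to $0$, so $U(x_k)-px_k\to0$ and
$1/(kx_k)\to0$. On each compact subset of $(0,y]$, the function
$U(x)-px$ has a negative maximum. Hence $x_k\to0$ and $U(x_k)\to0$. The
slopes $p_k=p-1/(kx_k^2)$ satisfy $p_k\le p$ and $p_kx_k\to0$.
Lemma~\ref{lem:seq} gives $H_i^-(p)\le\lambda$. If $a_i=-\infty$, we let
$p\to-\infty$ and get $\ell_i\le\lambda$.

\medskip\noindent
\textbf{Step 5: (iv).} Since $p_i>a_i$ for all $i$, the test function
equal to $\varphi(\xi)+p_i|x|$ on $J_i$ touches $u$ from above at
$(\bar\xi,0)$. There $\cH_i=H_i(p_i)-\lambda>0$ for all $i$. Hence
$\cF\le0$, which is the claim.
\end{proof}

\appendix

\section{Appendix: Barriers and Perron's method}

We adapt standard arguments, in particular Ishii's version of Perron's
method \cite{ishii}. Only (A0)-(A2) are used.

\subsection{Barriers}

\begin{lemma}\label{lem:barrier}
There is a continuous non-decreasing function $f$ on $[0,T]$, with
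$f(0)=0$, such that $u\le u_0+f(t)$ for every sub-solution $u$ of the
Cauchy problem, and $v\ge u_0-f(t)$ for every super-solution $v$.
Moreover, the supremum of the continuous sub-solutions is at least
$u_0-f(t)$.
\end{lemma}

\begin{proof}
Let $\gamma\in(0,1)$. On each branch, extend $u_0(z,\max(x-2\sigma,0))$
to $x<0$ by the same formula, and mollify it at a small scale $\sigma$
with one fixed kernel. This gives a test function $g(z,x)$ with bounded
gradient, independent of $x$ near $0$, such that $|g-u_0|\le\gamma$. Put
$g^\pm=g\pm\gamma(3-\arctan|x|)$. Then
$$
u_0-4\gamma\le g^-\le u_0\le g^+\le u_0+4\gamma,\qquad
\partial_ig^\pm=\mp\gamma\quad\text{at }x=0 .
$$
Let $C_\gamma$ bound $|H_i|$ and $|F|$ for gradients within distance $1$
of those of $g^\pm$. By Remark~\ref{rem:classical}, $g^--C_\gamma t$ is a
continuous sub-solution.

Let $u$ be a sub-solution, let $C\ge0$ and $\eta,\beta\in(0,1)$, and
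write $R^2=|z|^2+|x|^2$. Set $\phi=g^++Ct+\eta/(T-t)+\beta R^2$. If
$u-\phi$ is positive somewhere, it has a positive maximum at a point
where $t>0$ and $\beta R^2\le u-u_0\le C'(1+R)$. So $\beta R$ is bounded
independently of $C,\eta,\beta$. For $C$ large, all the $\cH_i[\phi]$
and $\cF[\phi]$ that are defined at this point are positive, which is
impossible. Letting $\eta,\beta\to0$, we find that $u-u_0$ is bounded
above.

We repeat the argument. Now $\beta R^2$ is bounded, so $\beta R\to0$ as
$\beta\to0$, and $C=C_\gamma$ suffices. Hence $u\le g^++C_\gamma t$.
Super-solutions are treated symmetrically, and we take
$f(t)=\inf_\gamma(4\gamma+C_\gamma t)$.
\end{proof}

\subsection{Perron's method}

\begin{proposition}\label{prop:perron}
Let $W$ be the supremum of the continuous sub-solutions of the Cauchy
problem. Then $W$ is a super-solution and $W^*$ is a sub-solution of
this problem.
\end{proposition}

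\begin{proof}
The function $W$ is lower semi-continuous, and $|W-u_0|\le f(t)$ by
Lemma~\ref{lem:barrier}. This gives the initial and growth conditions.

Suppose that $W^*-\phi$ has a strict local maximum at $X$. Then there
are continuous sub-solutions $w_k$ and local maximum points $X_k\to X$
of $w_k-\phi$. Along a subsequence, the same inequality
$\cH_i[\phi]\le0$ or $\cF[\phi]\le0$ holds at every $X_k$. It passes to
the limit, so $W^*$ is a sub-solution.

Suppose that $\phi$ touches $W$ strictly from below at $X$ and violates
the super-solution inequality. By Remark~\ref{rem:classical}, $\phi$ is
a sub-solution in a small ball $B$ around $X$. For small $\kappa>0$ we
have $W>\phi+\kappa$ on $\partial B$. By compactness, some finite
maximum $w$ of continuous sub-solutions also exceeds $\phi+\kappa$ on
$\partial B$. The function equal to $\max(w,\phi+\kappa)$ in $B$ and to
$w$ outside is a continuous sub-solution. It exceeds $W$ at $X$, a
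contradiction.
\end{proof}

\end{document}
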